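\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Minimal Gr\"obner Covers for Families of Affine Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\V}{\operatorname{V}}
\newcommand{\D}{\operatorname{D}}
\newcommand{\lt}{\operatorname{lt}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sm}{\smallsetminus}
\newenvironment{pf}{\par\noindent Proof: }{\qed\par\medskip}

\begin{document}
\maketitle

\begin{abstract}
Let $I$ be a finitely generated ideal of $A[x_1,\ldots,x_n]$, where $A$ is any commutative ring. A Gr\"obner cover is a finite covering of $\Spec(A)$ by locally closed sets over which the reduced Gr\"obner basis of the fibre varies regularly. We prove that there is a canonical Gr\"obner cover with the least possible number of elements. It is a partition, it commutes with flat base change, and its size is given by a min--max formula. The same holds with constructible sets in place of locally closed ones. For $m$ parameters occurring in degree $\delta$, and a fixed number and degree of the variables, its total degree has the optimal order $\delta^m$. In contrast, Wibmer's canonical irreducible cover can be doubly exponential in $m$, even for $n=1$.
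\end{abstract}

\section*{Introduction}

Let $A$ be a commutative ring with identity and $I$ an ideal of $A[x]=A[x_1,\ldots,x_n]$. The fibre of
\[\varphi:\Spec(A[x]/I)\rightarrow\Spec(A)\]
over $\p$ is defined by the extension $I(\p)$ of $I$ to $k(\p)[x]$. Fix a term order and let $G(\p)$ be the reduced Gr\"obner basis of $I(\p)$. Following Wibmer \cite{W}, a locally closed set $Y\subset\Spec(A)$ is called parametric if the leading terms of $G(\p)$ are constant on $Y$ and its coefficients are regular functions on $Y$. A Gr\"obner cover is a finite covering by parametric sets. It is a case distinction that describes $G(\p)$ for all $\p$. One would like it to depend on no choices and to have as few cases as possible.

For homogeneous ideals over a noetherian ring both wishes are met by sorting the primes according to their leading terms \cite[Theorem 12]{W}. For other ideals these classes need not be parametric, and several substitutes have been proposed since Weispfenning's work \cite{We92,We03}. The main theorem of \cite{W} says that, for noetherian $A$, exactly one Gr\"obner cover is irreducible, small and locally maximal. This cover need not be a partition, its construction requires repeated prime decompositions, and it is not of minimal cardinality. Montes and Wibmer \cite{MW} obtain a canonical partition from the leading terms of the homogenization of $I$. This is the canonical Gr\"obner cover in use today (see \cite{Mbook,M2}), but it is not minimal either (example \ref{exMW}). Montes \cite{Mo} and Manubens and Montes \cite{MM} ask explicitly for a case distinction that is both canonical and minimal, with constructible sets as cases. Their construction rests on a conjecture.

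The main result of this article, theorem \ref{main}, shows that the two wishes are always compatible:

\begin{quote}\itshape
Let $A$ be any ring and $I$ any ideal. If a subset $L$ of $\Spec(A)$ has a Gr\"obner cover at all, then it has exactly one nested and locally maximal Gr\"obner cover. This cover is a partition of $L$, and no Gr\"obner cover of $L$ has fewer elements.
\end{quote}

Here ``nested'' means that, of any two elements with the same leading terms, one lies in the boundary of the other. The hypothesis holds whenever $I$ is finitely generated and $L$ is locally closed. In that case the number of elements with given leading terms is the largest size of a chain of unlucky specializations, so it is at most $\dim L+1$, and the cover commutes with flat base change (theorem \ref{minmax}). Both theorems have a version for constructible sets, which answers the question of Manubens and Montes unconditionally (corollary \ref{mccgs}).

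For $A=k[u_1,\ldots,u_m]$ we bound the degrees of the irreducible components of the new cover. The bound is singly exponential in $m$ (theorem \ref{degree}). No such bound holds for the cover of \cite{W}. We give ideals in one variable, generated in degree $O(m)$, for which it has $2^{2^{\Omega(m)}}$ elements, while the new cover has at most $2m+2$ elements and $2^{O(m\log m)}$ components (theorem \ref{double}).

The construction is modelled on the classical decomposition of a constructible set into locally closed sets (see \cite{Al,BM}), to which it reduces over the locus of empty fibres. What makes it minimal is a gluing property of reduced Gr\"obner bases that regular functions in general do not have. This property and its consequences are relatives of the descent of flatness along finite injective maps \cite{Fe} and of the valuative criterion of flatness \cite[11.8.1]{EGA}. We prove them directly.

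\medskip
\noindent Section \ref{secpar} \emph{(Parametric sets and poles)} proves the gluing theorem and the existence of Gr\"obner covers. Section \ref{secunlucky} \emph{(Unlucky specializations)} shows that being parametric can be tested on pairs of primes. Section \ref{seccov} \emph{(Minimal Gr\"obner covers)} contains the main theorem and the bounds.

\subsection*{Preliminaries and notation}

The ring $A$ is not assumed to be noetherian or reduced. Locally closed subsets of $\Spec(A)$ carry the reduced scheme structure. We write $\sigma_\p$ for specialization at $\p$, $\D(s)$ for the complement of $\V(s)$, and $\ida(Y)=\bigcap_{\p\in Y}\p$. Numbered statements of \cite{W,Mo,MM} are quoted from the arXiv versions.

The letter $T$ always denotes a set of terms that is closed under taking multiples. Its \emph{class} is
\[C_T=\{\p\in\Spec(A);\ \lt(I(\p))=T\}.\]
Reduced Gr\"obner bases are unchanged by field extensions. Hence the classes and the bases $G(\p)$ are compatible with every base change $A\to A'$.

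A \emph{$T$-basis} over a ring $B$ is a family $G=(g_t)$ in $B[x]$, indexed by the finitely many minimal generators $t$ of $T$, such that
\begin{itemize}
\item $g_t-t$ is a linear combination of terms that are smaller than $t$ and not in $T$,
\item the terms not in $T$ form a $B$-basis of $B[x]/\langle G\rangle$.
\end{itemize}
Over a field these are the reduced Gr\"obner bases of the ideals with leading terms $T$. Ring homomorphisms take $T$-bases to $T$-bases. There is the following converse.

\begin{lemma}\label{inj}
Let $B\to\prod_i B_i$ be injective and let $G$ be a family in $B[x]$ that becomes a $T$-basis over every $B_i$. Then $G$ is a $T$-basis. A polynomial lies in $\langle G\rangle$ if this is so over every $B_i$.
\end{lemma}
\begin{pf}
The shape of $g_t$ can be checked over the $B_i$. By the division algorithm every $f\in B[x]$ is congruent modulo $\langle G\rangle$ to a combination $r$ of terms outside $T$. If $f$ lies in the ideal generated by $G$ over every $B_i$, then any such $r$ vanishes over every $B_i$, so $r=0$. This gives the second assertion, and for $f=0$ it gives the first.
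\end{pf}

Two examples show what is at stake.

\begin{ex}\label{exMW}
Let $a_1,\ldots,a_e$ be distinct elements of a field $k$, let $A=k[u]$ and $w_i=\prod_{j>i}(u-a_j)$ for $0\le i\le e$. In one variable $x$ put
\[f=\sum_{i=0}^e w_ix^{e-i},\qquad J=\langle w_0,w_1x,\ldots,w_ex^e\rangle,\qquad I=fJ.\]
At $u=a_j$ the polynomial $f$ has degree $e-j$ and $J$ becomes $\langle x^j\rangle$. So every fibre has leading term $x^e$. The generic basis $f/w_0$ has a pole at each $a_j$, and the cover of \cite{W} has $e+1$ elements. The homogenization of $I$ is $f^hJ$, with leading term $x^ex_0^j$ at $a_j$ and $x^e$ elsewhere. So the cover of \cite{MW} also has $e+1$ elements. But the two sets $\D(w_0)$ and $\V(w_0)$ already form a Gr\"obner cover.
\end{ex}

\begin{ex}\label{exchain}
Let $A=k[u_1,\ldots,u_m]$ and
\[I=\langle u_1,\ldots,u_m,x\rangle\cdot\prod_{i=1}^m\langle u_1,\ldots,u_{i-1},u_ix-1\rangle.\]
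The reduced basis is $x$ at the origin. Elsewhere it is $x-1/u_i$, where $u_i$ is the first nonzero coordinate. There is only one class. However, no parametric set contains two of the primes $\langle u_1,\ldots,u_i\rangle$, $0\le i\le m$. So $m+1$ sets are needed.
\end{ex}

\section{Parametric sets and poles}\label{secpar}

We first recall the precise definition from \cite{W}. A locally closed set $Y$ is \emph{parametric} if it lies in a single class and there are sections $g_t$ over $Y$ of the ideal sheaf $I\mathcal{O}_Y[x]$ that specialize to $G(\p)$ at every $\p\in Y$. We also need a notion for arbitrary subsets.

\begin{defi}\label{defpole}
Let $Y\subset C_T$. A prime $\p\in\Spec(A)$ is \emph{regular for $Y$} if there are $s\in A\sm\p$ and a family $G$ in $A_s[x]$ with
\[\sigma_\q(G)=G(\q)\quad\text{for all }\q\in Y\cap\D(s).\]
Otherwise $\p$ is a \emph{pole} of $Y$. The set of poles is denoted by $P(Y)$. We call $Y$ \emph{weakly parametric} if $Y\cap P(Y)=\emptyset$.
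\end{defi}

The set $P(Y)$ is closed, lies in $\overline{Y}$ and grows with $Y$.

\begin{lemma}\label{generate}
Let $B$ be an $A$-algebra and $G$ a $T$-basis over $B$ with $IB[x]\subset\langle G\rangle$. At every prime of $B$ lying over $C_T$, the family $G$ specializes to the reduced Gr\"obner basis of the fibre. If all primes of $B$ lie over $C_T$, then $IB[x]=\langle G\rangle$.
\end{lemma}
\begin{pf}
At such a prime $\q$ the ideals $I(\q)\subset\langle\sigma_\q(G)\rangle$ have the same leading terms, so they are equal. Put $M=\langle G\rangle/IB[x]$. The sequence
\[0\to M\to B[x]/IB[x]\to B[x]/\langle G\rangle\to0\]
splits over $B$, so $M\otimes_Bk(\q)=0$. If this holds for all $\q$, the finitely generated $B[x]$-module $M$ has zero fibre at every prime of $B[x]$. Then $M=0$ by Nakayama's lemma.
\end{pf}

\begin{lemma}\label{weak}
If $Y\subset Y'\subset\overline{Y}\cap C_T$, then $P(Y')=P(Y)$. A set is parametric if and only if it is weakly parametric and locally closed.
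\end{lemma}
\begin{pf}
Take $s$ and $G$ as in definition \ref{defpole} and put $B=(A/\ida(Y))_s$. This ring embeds into the product of the fields $k(\q)$, $\q\in Y\cap\D(s)$. By lemma \ref{inj}, $G$ becomes a $T$-basis over $B$ with $IB[x]\subset\langle G\rangle$. By lemma \ref{generate} it specializes to $G(\q)$ on all of $\overline{Y}\cap C_T\cap\D(s)$. This proves the first claim.

If $Y$ is weakly parametric and locally closed, we can cover it by such sets $\D(s)$ with $\overline{Y}\cap\D(s)\subset Y$. Then $G\subset IB[x]$ by lemma \ref{generate}, and these local sections glue because $Y$ is reduced. The converse is clear.
\end{pf}

Everything that follows depends on the next lemma.

\begin{lemma}\label{descent}
Let $R\subset B$ be $A$-algebras and $G$ a $T$-basis over $B$ with $IB[x]\subset\langle G\rangle$. Suppose that the coefficients of $G$ are integral over $R$. If a prime $\m$ of $R$ lies over $C_T$, then $sG\subset R[x]$ for some $s\in R\sm\m$.
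\end{lemma}
\begin{pf}
By lemma \ref{inj} we may replace $B$ by the $R$-algebra generated by the coefficients of $G$. Then $B$ is a finite $R$-module, and it suffices to show $B_\m=R_\m$. So assume that $R$ is local with maximal ideal $\m$.

Let $t$ be a minimal generator of $T$. The element of $G(\m)$ with leading term $t$ lifts to some $f\in IR[x]$. Write
\[f=t+r+h,\]
where $r\in R[x]$ involves no term of $T$ and $h\in\m R[x]$. Let $\rho$ be the $B$-linear map that sends a polynomial to its remainder modulo $G$. Then
\[0=\rho(f)=(t-g_t)+r+\rho(h),\]
and $\rho(h)$ has coefficients in $\m B$. Hence all coefficients of $G$ lie in $R+\m B$. This is a subring of $B$, so it equals $B$. Nakayama's lemma gives $B=R$.
\end{pf}

\begin{theo}\label{glue}
Let $Y=Y_1\cup\cdots\cup Y_r\subset C_T$. A prime $\p\in C_T$ that is regular for every $Y_j$ is regular for $Y$.
\end{theo}
\begin{pf}
We may assume $\p\in\overline{Y}$. Choose one $s\notin\p$ and families $G_j$ in $A_s[x]$ that serve for the $Y_j$. The extension
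\[R=(A/\ida(Y))_s\subset B=\prod_{j=1}^r(A/\ida(Y_j))_s\]
is finite. By lemma \ref{inj}, $G=(G_1,\ldots,G_r)$ is a $T$-basis over $B$ with $IB[x]\subset\langle G\rangle$. By lemma \ref{descent} there is $s'\in A\sm\p$ such that $G$ is defined over $R_{s'}$. Any lift to $A_{ss'}[x]$ specializes to $G(\q)$ on $Y\cap\D(ss')$.
\end{pf}

A function on the union of two tangent curves can be regular on each curve without being regular on the union. The theorem says that this cannot happen to the coefficients of $G(\p)$ inside a class.

\medskip
We turn to the existence of finite coverings by parametric sets. Here we use standard linear algebra together with Dub\'e's bound \cite{Du} (see also \cite{AL}). It says that over a field, and for any term order, a homogeneous ideal in $n+1$ variables generated in degree at most $d\ge1$ has a homogeneous Gr\"obner basis in degree at most
\[d'=\big\lfloor 2(d^2/2+d)^{2^{n-1}}\big\rfloor.\]
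Put $N=N(n,d)=\binom{n+d'}{n}$. In particular $N(1,d)=(d+1)^2$.

Suppose that $I$ is generated by polynomials of degree at most $d$. Let $M$ be the matrix whose rows are the coefficient vectors of the products $tf$, where $f$ is a generator and $t$ is a term of degree at most $d'-d$. Its $N$ columns are indexed by the terms of degree at most $d'$, in decreasing order. For a set $S$ of columns let $X_S$ be the set of primes $\p$ for which $S$ is the set of pivot columns of $\sigma_\p(M)$. An \emph{$S$-minor} is a minor of $M$ whose set of columns is $S$. The empty minor is $1$.

\begin{lemma}\label{macaulay}
Each $X_S$ is parametric, and it is constructible if there are finitely many generators. Let $\mu$ be an $S$-minor. Then one family in $A_\mu[x]$ specializes to $G(\p)$ for all $\p\in X_S\cap\D(\mu)$. If $\q\in X_S\cap\D(\mu)$, then $\V(\q)\cap\D(\mu)\subset X_S$.
\end{lemma}
\begin{pf}
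Apply Dub\'e's bound to the forms $x_0^d\sigma_\p(f)(x/x_0)$, comparing terms first by degree and then by their $x$-part. Setting $x_0=1$ shows that the row space of $\sigma_\p(M)$ contains a Gr\"obner basis of $I(\p)$. So $X_S\subset C_T$, where $T$ is generated by $S$.

The set $X_S$ is defined by prescribing the rank of the first $j$ columns for every $j$. Hence it is locally closed, and constructible if $M$ is finite. It is covered by the sets $\D(\mu)$. On $X_S\cap\D(\mu)$, Cramer's rule gives the reduced row echelon form by polynomials $h_t\in A_\mu[x]$, $t\in S$. Delete from $h_t$ the terms larger than $t$, whose coefficients vanish on this set. The resulting polynomials are monic. Interreducing those that belong to minimal generators of $T$ gives the required family. So $X_S$ is parametric by lemma \ref{weak}.

Finally, ranks cannot increase under specialization of $\q$. On $\D(\mu)$ the columns in $S$ stay independent, so the ranks in question cannot decrease either.
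\end{pf}

\begin{theo}\label{exist}
Suppose that $I$ is generated in bounded degree or that the space $\Spec(A)$ is noetherian. Then every locally closed subset of $\Spec(A)$ is a finite union of parametric sets.
\end{theo}
\begin{pf}
Locally closed subsets of parametric sets are parametric, so it is enough to cover $\Spec(A)$. In the first case use the $X_S$. In the second case let $\q$ be a prime. For some $s\notin\q$ we have $G(\q)\subset I(A/\q)_s[x]$. By lemma \ref{inj}, $G(\q)$ is a $T$-basis generating this ideal. So $\V(\q)\cap\D(s)$ is parametric, and noetherian induction finishes the proof, as in \cite{W}.
\end{pf}

Some hypothesis is necessary. If $\Spec(A)$ is not noetherian, take radical ideals $\ida_1\subsetneq\ida_2\subsetneq\cdots$. The ideal generated by all $\ida_jx_1^j$ has infinitely many nonempty classes.

\section{Unlucky specializations}\label{secunlucky}

For $Y\subset C_T$ put
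\[\Sigma(Y)=P(Y)\cup\overline{\overline{Y}\sm Y}.\]
A prime lies outside the second set exactly when it has an open neighborhood $U$ such that $Y\cap U$ is closed in $U$. So by lemma \ref{weak}, $Y$ is parametric if and only if $Y\cap\Sigma(Y)=\emptyset$. The two obstructions $P$ and $\Sigma$ obey the same rules.

\begin{lemma}\label{rules}
Let $\beta$ be $P$ or $\Sigma$. For subsets of $C_T$ the following hold.
\begin{enumerate}
\item[(a)] $\beta(Y)$ is a closed subset of $\overline{Y}$, and $\beta(Y\cap U)\cap U=\beta(Y)\cap U$ for open $U$.
\item[(b)] $\beta(Y\cap F)\subset\beta(Y)$ for closed $F$.
\item[(c)] $\beta(Y_1\cup\cdots\cup Y_r)\cap C_T\subset\beta(Y_1)\cup\cdots\cup\beta(Y_r)$.
\item[(d)] If $Y\subset Y'\subset\overline{Y}\cap C_T$, then $\beta(Y')\subset\beta(Y)$.
\end{enumerate}
\end{lemma}
\begin{pf}
For $P$, (a) and (b) follow from the definition, (c) is theorem \ref{glue} and (d) is in lemma \ref{weak}. The operation $Y\mapsto\overline{\overline{Y}\sm Y}$ satisfies (a)--(c) because being closed is a local property that is preserved by finite unions and by intersection with closed sets. It satisfies (d) because $\overline{Y'}\sm Y'\subset\overline{Y}\sm Y$.
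\end{pf}

\begin{defi}
Let $\q\subset\p$ be primes in the same class $C_T$. The specialization $\q\subset\p$ is \emph{polar} if some coefficient of $G(\q)$ does not lie in $(A/\q)_\p$. It is \emph{unlucky} if it is polar or if some prime between $\q$ and $\p$ does not lie in $C_T$.
\end{defi}

Polar means $\p\in P(\{\q\})$. By lemmas \ref{inj} and \ref{generate}, unlucky means that $I(A/\q)_\p[x]$ is not generated by a $T$-basis. In the language of \cite{W}, $\p$ is then an unlucky prime for the image of $I$ in $(A/\q)[x]$.

\begin{theo}\label{pairs}
Let $I$ be finitely generated, $L$ locally closed, $Y=L\cap C_T$ and $\p\in Y$. Then $\p\in P(Y)$ if and only if there is a polar specialization $\q\subset\p$ with $\q\in Y$. Likewise $\p\in\Sigma(Y)$ if and only if there is an unlucky one.
\end{theo}
\begin{pf}
The statement is local at $\p$, so we may assume that $L$ is closed. We use two facts on the constructible topology \cite[Tags 0901, 0903]{St}. It is compact, and the Zariski closure of a set that is closed in it consists of the specializations of the points of that set. By lemma \ref{macaulay}, $C_T$ is constructible. So $Y$ and $\overline{Y}\sm Y=\overline{Y}\sm C_T$ are closed in the constructible topology.

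A polar specialization gives $\p\in P(\{\q\})\subset P(Y)$. Suppose there is none. Then $\p$ is regular for $\{\q\}$ for every $\q\in Y$. Choose $s$ and $G$ accordingly and put
\[E_\q=\V(s)\cup\{\rr\in C_T\cap\D(s);\ \sigma_\rr(G)=G(\rr)\}.\]
This set contains $\q$, and $\p$ is regular for $Y\cap E_\q$. It is constructible, because $G(\rr)$ is given by a single family on each of the finitely many sets $X_S\cap\D(\mu)$. By compactness finitely many $E_\q$ cover $Y$. Theorem \ref{glue} gives $\p\notin P(Y)$.

By the second fact, $\p\in\overline{\overline{Y}\sm Y}$ if and only if there are $\q\subset\rr\subset\p$ with $\q\in Y$ and $\rr\notin C_T$. This proves the statement on $\Sigma$.
\end{pf}

\begin{lemma}\label{val}
If $\q\subset\p$ is polar, there are a valuation ring $O$ of $k(\q)$ dominating $(A/\q)_\p$ and a coefficient $c$ of $G(\q)$ with $c\notin O$.
\end{lemma}
\begin{pf}
By lemma \ref{descent} some coefficient is not integral over $(A/\q)_\p$. The integral closure of a local domain is the intersection of the valuation rings of its fraction field that dominate it.
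\end{pf}

Families are flat over parametric sets (\cite[Corollary 2]{W}, see also \cite{BGS}). Within a class the converse holds as well.

\begin{cor}
Let $I$ be finitely generated and $Y\subset C_T$ locally closed. The following are equivalent:
\begin{enumerate}
\item $Y$ is parametric.
\item $\varphi$ is flat over $Y$.
\item No specialization in $Y$ is unlucky.
\end{enumerate}
\end{cor}
\begin{pf}
The quotient by a $T$-basis is free, so (1) implies (2). Theorem \ref{pairs} shows that (3) implies (1). Assume (2) and let $\q\subset\p$ be unlucky in $Y$. All intermediate primes lie in $Y$, so the specialization is polar. Take $O$ from lemma \ref{val}. By flatness $O[x]/IO[x]$ is torsion free, so $IO[x]=I(\q)\cap O[x]$. Choose $g\in G(\q)$ outside $O[x]$ and divide it by a coefficient of least value. The result lies in $IO[x]$. Its reduction modulo the maximal ideal is nonzero and involves no term of $T$. This contradicts $\p\in C_T$.
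\end{pf}

\begin{lemma}\label{lift}
Let $A\to A'$ be flat, with induced map $\pi$ on spectra. If $\q'\subset\p'$ is unlucky for $IA'[x]$, then $\pi(\q')\subset\pi(\p')$ is unlucky. Conversely, every unlucky specialization $\q\subset\pi(\p')$ is the image of an unlucky specialization $\q'\subset\p'$. The same holds for polar specializations.
\end{lemma}
\begin{pf}
Put $\p=\pi(\p')$. Classes are compatible with base change, and $(A/\q)_\p\subset(A'/\q')_{\p'}$ if $\q'\subset\p'$ lies over $\q$. This gives the first statement. A chain $\q\subset\rr\subset\p$ with $\rr\notin C_T$ lifts by going down.

It remains to lift a polar specialization. Take $O$ and $c$ from lemma \ref{val} and put $B=O\otimes_AA'$. There is a prime $\mathfrak{P}$ of $B$ over both $\p'$ and the maximal ideal of $O$. As $B$ is flat over $O$, there is a prime $\mathfrak{Q}\subset\mathfrak{P}$ over the zero ideal of $O$. Its contraction $\q'$ to $A'$ lies over $\q$. The local domain $(B/\mathfrak{Q})_{\mathfrak{P}}$ contains $(A'/\q')_{\p'}$ and has $1/c$ in its maximal ideal. Hence $c\notin(A'/\q')_{\p'}$.
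\end{pf}

\section{Minimal Gr\"obner covers}\label{seccov}

A parametric set determines its reduced Gr\"obner basis, so we leave the basis out of the notation.

\begin{defi}
A \emph{Gr\"obner cover} of $L\subset\Spec(A)$ is a finite set $\G$ of nonempty parametric sets with union $L$.

It is \emph{locally maximal} if, for $Y\in\G$, the only parametric set $Y'$ with $Y\subset Y'\subset\overline{Y}\cap L$ is $Y$.

It is \emph{nested} if, for every $T$, its elements in $C_T$ can be numbered $Y_1,\ldots,Y_r$ so that $\overline{Y_{i+1}}\subset\overline{Y_i}\sm Y_i$ for $1\le i<r$.

Replacing ``parametric'' by ``weakly parametric'' throughout defines the same notions for \emph{weak Gr\"obner covers}.
\end{defi}

Local maximality is the condition from \cite{W}. Nestedness takes the place of the conditions ``irreducible'' and ``small''. The elements of a nested cover are pairwise disjoint.

\begin{theo}\label{main}
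Let $A$ be any ring, $I\subset A[x]$ any ideal and $L\subset\Spec(A)$ a subset that has a Gr\"obner cover. Then $L$ has exactly one nested and locally maximal Gr\"obner cover $\G$. For every $T$, each Gr\"obner cover of $L$ has at least as many elements in $C_T$ as $\G$. The same statement holds for weak Gr\"obner covers.
\end{theo}
\begin{pf}
We treat Gr\"obner covers and put $\beta=\Sigma$. For weak covers put $\beta=P$ and read ``weakly parametric'' for ``parametric''. The letters (a)--(d) refer to lemma \ref{rules}. Only finitely many classes meet $L$, and each can be treated separately. Fix $T$ and define
\begin{equation}\label{rec}
E_1=L\cap C_T,\qquad E_{i+1}=E_i\cap\beta(E_i),\qquad Y_i=E_i\sm\beta(E_i).
\end{equation}
Each $E_i$ is closed in $E_1$. By (a), $Y_i$ does not meet $\beta(Y_i)$, so it is parametric.

\medskip
\noindent\emph{Termination and minimality.} Let $E_1=W_1\cup\cdots\cup W_r$ be any covering by parametric sets. For $\p\in E_1$ put
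\[\nu(\p)=\#\{j;\ \p\in\beta(W_j)\}.\]
Since $\p$ lies in some $W_j$, and then not in $\beta(W_j)$, we have $\nu(\p)\le r-1$. We claim that $\nu\ge i-1$ on $E_i$.

This is clear for $i=1$. Assume it for $i$ and let $\p\in E_i$ with $\nu(\p)=i-1$. We have to show $\p\notin\beta(E_i)$. Let $J$ be the set of indices $j$ with $\p\notin\beta(W_j)$, and let $U$ be the complement of $\bigcup_{j\in J}\beta(W_j)$. This is an open neighborhood of $\p$. There are exactly $i-1$ indices outside $J$, and every $\q\in E_i\cap U$ has $\nu(\q)\ge i-1$. So for every $j\notin J$ we have $\q\in\beta(W_j)$, and hence $\q\notin W_j$. As $E_i=E_1\cap\overline{E_i}$, this shows
\[E_i\cap U=U\cap\bigcup_{j\in J}\big(W_j\cap\overline{E_i}\big).\]
By (b), $\p\notin\beta(W_j\cap\overline{E_i})$ for $j\in J$. Now (c) and (a) give $\p\notin\beta(E_i)$, which proves the claim.

It follows that $E_{r+1}=\emptyset$. So $Y_1,\ldots,Y_r$ cover $E_1$, and at most $r$ of the $Y_i$ are nonempty. Let $\G$ consist of the nonempty $Y_i$ for all $T$. It is a Gr\"obner cover with the asserted minimality.

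\medskip
\noindent\emph{$\G$ is nested.} Let $U$ be the complement of $\overline{Y_i}$. Then $E_{i+1}\cap U=E_i\cap U$. By (a) and induction, $E_j\cap U=E_i\cap U$ for all $j\ge i$. The recursion terminates, so $E_i\cap U=\emptyset$. Thus $\overline{Y_i}=\overline{E_i}$, and
\[\overline{Y_{i+1}}\subset\beta(E_i)\subset\overline{Y_i}\sm Y_i.\]

\noindent\emph{$\G$ is locally maximal.} Let $Y'$ be parametric with $\emptyset\ne Y_i\subset Y'\subset\overline{Y_i}\cap L$. Then $Y'\subset C_T$, so $Y'$ is a dense subset of $E_i$. By (d) we have $\beta(E_i)\subset\beta(Y')$, and this set does not meet $Y'$. Hence $Y'\subset Y_i$.

\medskip
\noindent\emph{Uniqueness.} Let $Y_1',Y_2',\ldots$ be the elements in $C_T$ of another nested and locally maximal cover, in their nested order and followed by empty sets. Suppose $Y_j'=Y_j$ for $j<i$. Then $E_i=\bigcup_{j\ge i}Y_j'$. So
\[Y_i'=E_i\sm\overline{Y_{i+1}'}\]
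is open and dense in $E_i$. It is parametric, so by (a) it does not meet $\beta(E_i)$. Therefore $Y_i'\subset Y_i\subset\overline{Y_i'}$. Either both sets are empty, or local maximality gives $Y_i'=Y_i$.
\end{pf}

\begin{defi}
The covers of theorem \ref{main} are called the \emph{minimal Gr\"obner cover} and the \emph{minimal weak Gr\"obner cover} of $L$.
\end{defi}

For homogeneous $I$, noetherian $A$ and locally closed $L$, the sets $L\cap C_T$ are parametric by \cite[Theorem 12]{W}. Both covers then coincide with the canonical cover defined there.

The elements can also be described without recursion, in the way Mirsky's theorem \cite{Mi} divides a partially ordered set into antichains. Call $\p_1\subset\cdots\subset\p_i$ an \emph{unlucky chain of size $i$} if all its members lie in one class and every step is unlucky. Such a chain is strictly increasing. Polar chains are defined likewise.

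\begin{theo}\label{minmax}
Let $I$ be finitely generated and $L$ locally closed. Let $Y_1,Y_2,\ldots$ be the elements in $C_T$ of the minimal Gr\"obner cover $\G$ of $L$.
\begin{enumerate}
\item $Y_i$ is the set of $\p\in L\cap C_T$ for which the largest size of an unlucky chain in $L$ ending in $\p$ is $i$.
\item The least number of parametric sets with union $L\cap C_T$ equals the largest size of an unlucky chain in $L\cap C_T$. It is at most $\dim L+1$.
\item If $A\to A'$ is flat, with induced map $\pi$, then the minimal Gr\"obner cover of $\pi^{-1}(L)$ for $IA'[x]$ consists of the nonempty sets $\pi^{-1}(Y)$, $Y\in\G$.
\end{enumerate}
The same holds for weak covers, weakly parametric sets and polar chains.
\end{theo}
\begin{pf}
The covers exist by theorem \ref{exist}. The set $E_i$ from (\ref{rec}) is the intersection of $C_T$ with the locally closed set $L\cap\overline{E_i}$, and it is stable under specialization inside $E_1$. By theorem \ref{pairs}, a prime $\p\in E_1$ therefore lies in $E_{i+1}$ if and only if it is an unlucky specialization of some $\q\in E_i$. By induction, $E_i$ is the set of end points of unlucky chains of size $i$ in $E_1$. This is (1), and (2) follows with theorem \ref{main}.

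By lemma \ref{lift}, unlucky chains ending in $\p'$ map to unlucky chains ending in $\pi(\p')$, and the latter can be lifted step by step. So (3) follows from (1). The proof for weak covers is the same.
\end{pf}

Example \ref{exchain} shows that the bound $\dim L+1$ is attained in both versions.

\medskip
We now relate weak covers to \cite{Mo,MM}, where $A=K[u_1,\ldots,u_m]$ for a field $K$. There a segment is a constructible subset of $\overline{K}^m$ with constant leading terms. Each element of its basis may be a finite set of polynomials, called a sheaf. At every point of the segment, each polynomial of the sheaf must specialize to a scalar multiple of the corresponding element of the reduced Gr\"obner basis, and one of them to a nonzero multiple. We disregard the normalization of contents. A system of segments with such bases is called reduced. A minimal canonical comprehensive Gr\"obner system is a disjoint, reduced and intrinsically defined system with the least possible number of segments \cite[Definition 1]{MM}.

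\begin{cor}\label{mccgs}
Every ideal of $K[u_1,\ldots,u_m][x]$ has a minimal canonical comprehensive Gr\"obner system in this sense, namely the minimal weak Gr\"obner cover of $\mathbb{A}^m_K$.
\end{cor}
\begin{pf}
The elements of this cover are constructible by (\ref{rec}). By theorem \ref{minmax} we may assume $K=\overline{K}$. It remains to see that a constructible set $Y\subset C_T$ has a basis of sheaves exactly when it is weakly parametric. By lemma \ref{macaulay}, the locus where given polynomials specialize as required is constructible. So it makes no difference whether we test closed points or all primes.

Given a sheaf for $t$, divide each of its members by its coefficient at $t$. This gives the local families of definition \ref{defpole}. Conversely, cover $Y$ by finitely many $\D(s)$ on which $g_t=h/s^a$ with $h\in A[x]$. The polynomials $sh$ form a sheaf.
\end{pf}

The construction in \cite{Mo,MM} assumes that having a common basis is a transitive relation on the segments of a disjoint reduced system \cite[Conjecture 7]{Mo}. In this generality the assumption is false. Take $m=1$ in example \ref{exchain}. The segments $\{0\}$ and $\{1\}$ share the basis $x-u$. The segments $\{1\}$ and $\mathbb{A}^1\sm\{0,1\}$ share $ux-1$. The three together have no common basis.

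\subsection{The case of polynomial parameters}

In this subsection $k$ is an algebraically closed field, $A=k[u_1,\ldots,u_m]$ and $L=\mathbb{A}^m$.

For a closed set $Z$, let $Z_{gen}$ be the set of lucky primes of the image of $I$ in $(A/\ida(Z))[x]$. It can be read off from one Gr\"obner basis. By \cite[Theorems 8 and 9]{W} it is parametric and contains every parametric set with closure $Z$. Local maximality therefore turns (\ref{rec}) into
\[E_1=C_T,\qquad Y_i=(\overline{E_i})_{gen},\qquad E_{i+1}=E_i\sm Y_i.\]
The classes $C_T$ can be taken from any comprehensive Gr\"obner system with constant leading terms on its segments. So the minimal Gr\"obner cover can be computed with Gr\"obner bases, saturations and radicals, without prime decomposition.

A small number of elements would be of little value if the elements were very complicated. The next theorem bounds their degrees.

\begin{theo}\label{degree}
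Let $I$ be generated by polynomials of degree at most $d$ in $x$ and at most $\delta$ in $u$, where $d,\delta\geq1$, and let $N=N(n,d)$. Let $\G$ be the minimal or the minimal weak Gr\"obner cover of $\mathbb{A}^m$. Then for $0\le c\le m$
\[\sum_{Y\in\G}\ \sum_Z\deg Z\le(N\delta)^c,\]
where $Z$ runs through the irreducible components of $\overline{Y}$ of codimension $c$.
\end{theo}
\begin{pf}
By lemma \ref{macaulay}, every irreducible closed set $Z$ has a polynomial $\mu_Z$ of degree at most $N\delta$ such that $Z^\circ=Z\cap\D(\mu_Z)$ is nonempty and parametric. Put $\F_0=\{\mathbb{A}^m\}$, and let $\F_{c+1}$ be the set of components of the sets $Z\cap\V(\mu_Z)$, $Z\in\F_c$. The members of $\F_c$ have codimension $c$. By B\'ezout's theorem their degrees add up to at most $(N\delta)^c$. Let $\F=\bigcup_c\F_c$.

Call a closed set \emph{admissible} if it is a union of members of $\F$. An admissible set $F$ is the union of the $Z^\circ$ with $Z\in\F$ and $Z\subset F$. Each $Z^\circ$ lies in one class. So $\overline{F\cap C_T}$ and $\overline{F\sm C_T}$ are admissible.

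Let $Z\in\F$ have generic point $\q\in C_T$. Consider the prime divisors on the normalization of $Z$ along which some coefficient of $G(\q)$ has a pole, and let $Q_Z$ be the union of their images in $Z$. A normal noetherian domain is the intersection of its localizations in height one. So $\p\in Z$ lies outside $Q_Z$ exactly when the coefficients of $G(\q)$ are integral over $\mathcal{O}_{Z,\p}$. Lemmas \ref{weak} and \ref{descent} give
\[P(Z^\circ)\cap C_T=P(\{\q\})\cap C_T=Q_Z\cap C_T.\]
The normalization is finite, so every component of $Q_Z$ has codimension one in $Z$. Also $Q_Z$ does not meet $Z^\circ$. Hence $Q_Z$ is a union of components of $Z\cap\V(\mu_Z)$, and it is admissible.

We show by induction that $\overline{E_i}$ is admissible. This holds for $E_1=C_T$. Suppose $F=\overline{E_i}$ is admissible. Then $E_i=F\cap C_T$ is a finite union of sets $Z^\circ$. By theorem \ref{glue}, $P(E_i)\cap C_T$ is the intersection of $C_T$ with the union of the corresponding $Q_Z$. The set $\overline{F\sm E_i}=\overline{F\sm C_T}$ is admissible too. So for both choices of $\beta$ we have $E_{i+1}=F'\cap C_T$ with $F'$ admissible, and $\overline{E_{i+1}}$ is admissible.

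Thus all components of $\overline{Y_i}=\overline{E_i}$ belong to $\F$. Their generic points lie in the constructible set $Y_i$. Since $\G$ is a partition, no member of $\F$ is counted twice.
\end{pf}

The power of $\delta$ cannot be lowered. If $g$ has $\delta$ distinct roots and degree $\delta$, the zero ideal occurs as a specialization of $\langle g(u_1),\ldots,g(u_c)\rangle$ exactly on $\delta^c$ disjoint subspaces of codimension $c$.

The irreducible components of the elements of the minimal Gr\"obner cover form an irreducible Gr\"obner cover. It depends on no choices and has at most $\sum_{c=0}^m(N\delta)^c$ elements. The canonical irreducible cover of \cite{W} can be far larger. The proof uses the device of squaring a relation with one universal quantifier, known from lower bounds for quantifier elimination \cite{He,DH}.

\begin{theo}\label{double}
Let $r\ge1$ and $m=16r+3$. There is an ideal in one variable $x$, with $d\le m$ and $\delta\le3m$, whose canonical irreducible Gr\"obner cover has at least $2^{2^r}$ elements. Its minimal Gr\"obner cover has at most $2m+2$ elements, with $2^{O(m\log m)}$ irreducible components in total.
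\end{theo}
\begin{pf}
Choose $e\in\{2,3\}$ invertible in $k$. Divide the parameters into consecutive blocks $0,\ldots,r+1$ of sizes $1,16,\ldots,16,2$, and let $\PP_j$ be the projective space of block $j$. For $1\le j\le r$ the Segre embedding places
\[Q=(\PP^1)^3\times\{0,\infty\}\subset(\PP^1)^4\]
in $\PP_j$. Write its points as $(a,b,c,\epsilon)$. For $q\ge1$ let $\Gamma(q)\subset Q$ be given by $b=a^q$ and $c=b^q$. It consists of two irreducible curves, one for each $\epsilon$. Define closed sets $\Delta_j\subset\PP_j\times\PP_{j+1}$ as follows.
\begin{itemize}
\item $\Delta_0=\PP_0\times\Gamma(e)$.
\item For $1\le j<r$, $\Delta_j$ consists of the pairs $((a,b,c,\epsilon),(a',b',c',\epsilon'))\in Q\times Q$ with $(a,c)=(a',b')$ if $\epsilon=0$, and with $(a,c)=(b',c')$ if $\epsilon=\infty$.
\item $\Delta_r=\{((a,b,c,\epsilon),v)\in Q\times\PP^1;\ c=1,\ v=a\}$.
\end{itemize}
Each $\Delta_j$ is the zero set of bihomogeneous equations of total degree at most $3$. Indeed $Q$ is cut out by quadrics, $\Gamma(e)$ by further forms of degree $e$, and the remaining conditions have degree at most one in each factor $\PP^1$.

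Write $\Delta_j(Z)\subset\PP_{j+1}$ for the image of a closed set $Z\subset\PP_j$ under this correspondence. It is closed. Put $\Gamma_0=\PP_0$ and
\[\Gamma_{j+1}=\bigcap_Z\Delta_j(Z),\]
where $Z$ runs through the components of $\Gamma_j$. For $1\le j<r$ the two components of $\Gamma(q)$ have the images $\{b'=(a')^{q^2}\}$ and $\{c'=(b')^{q^2}\}$ in $Q$. These meet in $\Gamma(q^2)$. Hence
\[\Gamma_j=\Gamma(e^{2^{j-1}})\quad(1\le j\le r),\qquad\Gamma_{r+1}=\{v;\ v^{e^{2^r}}=1\}.\]
All the sets $\Delta_j(Z)$ that occur are nonempty proper subsets of $\PP_{j+1}$.

\medskip
\noindent\emph{The ideal.} For $0\le j\le r+2$ let $F_j\subset\mathbb{A}^m$ be the subspace on which the blocks before block $j$ vanish. For $j\le r+1$ put $W_j=F_j\sm F_{j+1}$. For $j\le r$ let $H_j\subset W_j$ be the zero set of the equations of $\Delta_j$. Put $H_{r+1}=\emptyset$, $H=\bigcup_jH_j$ and $C=\mathbb{A}^m\sm H$. Define
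\[I=\prod_{j=0}^r\ \prod_{u_i\text{ in block }j}\big\langle u_1,\ldots,u_{i-1},\ \text{equations of }\Delta_j,\ u_ix-1\big\rangle.\]
There are fewer than $m$ factors, so $d\le m$ and $\delta\le 3m$. On $C$ the reduced basis is $1$. On $H$ it is $x-1/u_i$, where $u_i$ is the first nonzero coordinate. So there are two classes, and the statements on the minimal cover follow from theorems \ref{minmax} and \ref{degree}.

For a nonempty closed set $Z\subset\PP_j$ let $\widehat{Z}\subset F_j$ be the set of points whose block $j$ lies in the affine cone over $Z$. It contains $F_{j+1}$. If $j\le r$ and $Z$ is a component of $\Gamma_j$, then
\begin{equation}\label{cone}
\overline{\widehat{Z}\cap H_j}\cap F_{j+1}=\widehat{\Delta_j(Z)}.
\end{equation}
The inclusion ``$\subset$'' holds because block $j+1$ of every point of $\widehat{Z}\cap H_j$ lies in the closed cone over $\Delta_j(Z)$. For ``$\supset$'' take a point of the right side. Replace its block $j$ by a nonzero vector $y$ so that it comes to lie in $\widehat{Z}\cap H_j$. The same holds for $\lambda y$ with any $\lambda\ne0$, and we let $\lambda$ specialize to $0$.

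\medskip
\noindent\emph{The irreducible cover.} Let $\G$ be the canonical irreducible Gr\"obner cover. Each of its elements is the only one containing its own generic point \cite[Theorem 10]{W}. Every locally closed subset of $C$ is parametric. So by local maximality, an element with closure $X$ and generic point in $C$ equals
\[X^*=X\sm\overline{X\cap H}.\]
Let $\G_j$ be the set of elements with generic point in $C\cap W_j$. We prove the following for $j=0,\ldots,r+1$.
\begin{enumerate}
\item[$(\mathrm{A}_j)$] The part of $C\cap F_j$ not covered by $\G_0\cup\cdots\cup\G_{j-1}$ is $C\cap\widehat{\Gamma_j}$.
\item[$(\mathrm{B}_j)$] $\G_j$ consists of the sets $\widehat{Z}^*$, where $Z$ is a component of $\Gamma_j$.
\end{enumerate}
Statement $(\mathrm{A}_0)$ holds since $\widehat{\Gamma_0}=\mathbb{A}^m$.

Assume $(\mathrm{A}_j)$. Then the generic points of the elements of $\G_j$ lie in $\widehat{\Gamma_j}$. Let $Z$ be a component of $\Gamma_j$ and $\eta$ the generic point of $\widehat{Z}$. We have $\eta\in C\cap W_j$, because $\Delta_j(Z)\ne\PP_{j+1}$ for $j\le r$ and $H_{r+1}=\emptyset$. An element containing $\eta$ lies in $C$ and not in $F_{j+1}$. By $(\mathrm{A}_j)$ it belongs to $\G_j$. Its closure then lies between $\widehat{Z}$ and $\widehat{\Gamma_j}$, so the element is $\widehat{Z}^*$. Since $H_j$ is closed in $W_j$, the sets $\widehat{Z}^*$ cover $C\cap W_j\cap\widehat{\Gamma_j}$. Hence $\G_j$ has no further elements. This is $(\mathrm{B}_j)$.

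Now let $j\le r$. By $(\mathrm{A}_j)$ no element of $\G_0\cup\cdots\cup\G_{j-1}$ meets $F_{j+1}$. By (\ref{cone}),
\[F_{j+1}\sm\widehat{Z}^*=\widehat{\Delta_j(Z)}\cup\overline{H\cap F_{j+1}}.\]
The last closure lies in $H_{j+1}\cup F_{j+2}$, and $F_{j+2}\subset\widehat{\Delta_j(Z)}$. So the part of $C\cap F_{j+1}$ outside $\widehat{Z}^*$ is $C\cap\widehat{\Delta_j(Z)}$. Intersecting over all $Z$ gives $(\mathrm{A}_{j+1})$.

By $(\mathrm{B}_{r+1})$, the set $\G_{r+1}$ has $e^{2^r}$ elements.
\end{pf}

\subsection*{Conclusion and open questions}

Whenever a Gr\"obner cover exists, a canonical one of least cardinality exists. Two further demands cannot be added.

The first is irreducibility. Wibmer explains in \cite[Example 10]{W} why an irreducible cover of least cardinality cannot be chosen canonically.

The second is compatibility with arbitrary base change. No rule that assigns to each finitely generated ideal a finite partition into parametric sets has this property, whether or not it is minimal. Suppose there were such a rule, and let $k$ be algebraically closed. Restriction to two $k$-points shows that their two fibres alone decide whether they lie in the same element. By the family $\langle x-u\rangle$, all but finitely many of the fibres $\langle x-c\rangle$ are then put together. Choose one such $c$ and consider $\langle ux-1\rangle\cdot\langle u,x-c\rangle$. The element containing $u=0$ is infinite, hence open in $\mathbb{A}^1$. But $1/u$ has a pole at $0$.

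Theorem \ref{degree} bounds the elements of the minimal cover. It does not bound the number or the degrees of the local fractions needed to write down the reduced Gr\"obner basis over them, and we make no claim about running time. We do not know whether these quantities can also be kept singly exponential in $m$.

\end{document}
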